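# Large deviations from every initial state for randomly forced Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Xiang proved a Donsker–Varadhan large deviation principle (LDP) for the locally damped, randomly forced NLS equation, for initial data in the support of the invariant measure. They left the case of other initial data open, noting that it is open even for parabolic equations. Under the same assumptions we prove the full LDP, at process level, for every initial datum in $H^1$, and we identify the rate function. It depends on the initial datum, and an NLS example shows that this dependence really occurs. The proof rests on an abstract criterion with no irreducibility assumption. It also covers NLS with noise on two Fourier modes, the damped cubic wave equation and the kicked Navier–Stokes system.

## 1. Introduction

### The model

On $\mathbb T=\mathbb R/2\pi\mathbb Z$ consider
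$$iu_t+u_{xx}+ia(x)u=|u|^{p-1}u+\eta(t,x),\tag{1}$$
where $p\ge3$ is odd and $a\ge0$ is smooth and not identically zero. The pieces $\eta_n=\eta(n+\cdot)|_{[0,1)}$ are i.i.d., so $u_n=u(n)$ is a Markov chain in $H^1$. We treat two noises.

**(N1)** The noise of [CX]:
$$\eta_n=\chi(x)\sum_{j\ge1,\ k\in\mathbb Z} b_{j,k}(\theta^n_{j,k,1}+i\theta^n_{j,k,2})\,\alpha_j(t)\frac{e^{ikx}}{\sqrt{2\pi}}.$$
Here $\chi\not\equiv0$ is smooth and real, and $(\alpha_j)$ is an orthonormal basis of $L^2(0,1)$. The $\theta$'s are independent, with $C^1$ densities supported in $[-1,1]$ and positive at $0$. For given $\mathbf B,s>0$ we assume $\sum b_{j,k}^2\langle k\rangle^{2+2s}\le\mathbf B$ and $b_{j,k}\ne0$ for $j,|k|\le N$, with $N$ as in [CXZZ, CX].

**(N2)** The two-mode noise $\eta=b_0\eta^0(t)+b_1\eta^1(t)e^{ix}$, where $b_0,b_1>0$ and $\eta^0,\eta^1$ are independent bounded complex Haar noises as in [CXZ, condition (S2)].

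In both cases there is a unique invariant measure $\mu_*$, and the law of $u_n$ converges to it in the dual-Lipschitz metric, uniformly for $u_0$ in bounded sets [CXZZ, CXZ]. The set $Z_*=\operatorname{supp}\mu_*$ is compact, hence nowhere dense in $H^1$.

### Previous results

- Chen and Xiang [CX] proved the LDP for the empirical measures of (1) with noise (N1), for initial laws carried by $Z_*$. Their method extends that of Jakšić, Nersesyan, Pillet and Shirikyan [JNPS1], whose result for parabolic equations with bounded kicks has the same restriction. The case $u_0\notin Z_*$ is posed as an open problem in [CX, Section 4].
- For arbitrary initial data, Chen, Liu, Xiang and Zhang [CLXZ] proved an abstract *local* LDP and applied it to wave equations. Their upper bound uses the Donsker–Varadhan functional, and their lower bound is restricted to a set of equilibrium states.
- Full LDPs are known for several parabolic equations with unbounded noise, for example [JNPS2, Zh]. There the process is irreducible on the whole space.
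- Reducible chains have been treated on discrete spaces [Di, JW, Da1]. Daures [Da2] proved a weak LDP on $\mathbb R^d$ for a class of kernels with Lebesgue densities. Our ordering condition below is modelled on the admissible measures of these works.

### The rate function

Let $X$ be a Polish space and let $x_{n+1}=S(x_n,\eta_n)$. The $\eta_n$ are i.i.d., independent of $x_0$, and their law $\ell$ has compact metric support $K$. The map $S:X\times K\to X$ is continuous. Write $P$ for the transition kernel and $\mathbb P_\mu$ for the law of the chain with $x_0\sim\mu$. Set
$$L_n=\frac1n\sum_{k=1}^n\delta_{x_k}\in\mathcal P(X),\qquad R_n=\frac1n\sum_{k=0}^{n-1}\delta_{(x_k,x_{k+1},\dots)}\in\mathcal P(X^{\mathbb N_0}).$$
Spaces of measures carry the weak topology, and all LDPs have speed $n$.

For $Q\in\mathcal P(X^{\mathbb N_0})$ let $Q_0$ be its marginal at time $0$. If $Q$ is stationary, with two-sided extension $\bar Q$, put
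$$\mathcal H(Q)=\int \operatorname{Ent}\big(\bar Q(\omega_1\in\cdot\mid\omega_j,\,j\le0)\ \big|\ P(\omega_0,\cdot)\big)\,\bar Q(d\omega),$$
where Ent is relative entropy. Otherwise put $\mathcal H(Q)=\infty$. Let $I(\sigma)=\inf\{\mathcal H(Q):Q_0=\sigma\}$. These are the classical Donsker–Varadhan functionals [DV].

A *trajectory* is a sequence with $x_{k+1}\in S(x_k,K)$ for all $k$. A set $A$ is *invariant* if $S(A\times K)\subset A$. Let $\mathcal A(B)$ be the closure of the union of all trajectories starting in $B$. It is the smallest closed invariant set containing $B$. Write $y\rightsquigarrow z$ if $z\in\mathcal A(y)$. This relation is reflexive, transitive and Borel.

Call $\sigma\in\mathcal P(X)$ **ordered** if $y\rightsquigarrow z$ or $z\rightsquigarrow y$ for $\sigma\otimes\sigma$-almost every $(y,z)$. For closed $Z\subset X$ define
$$I_Z(\sigma)=\begin{cases}I(\sigma)&\text{if }\sigma(Z)=1\text{ and }\sigma\text{ is ordered},\\ \infty&\text{otherwise.}\end{cases}$$
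Likewise, let $\mathcal H_Z(Q)=\mathcal H(Q)$ if $Q_0(Z)=1$ and $Q_0$ is ordered, and $\mathcal H_Z(Q)=\infty$ otherwise.

### New results

**Theorem 1.** *Consider (1) with noise (N1) or (N2).*

*(a) For every $u_0\in H^1$, the sequences $R_n$ and $L_n$ satisfy the full LDP with good rate functions $\mathcal H_{Z}$ and $I_{Z}$, where $Z=\mathcal A(u_0)$. The same holds, with $Z=\mathcal A(\operatorname{supp}\mu)$, for every initial law $\mu$ under which $\|u_0\|_{H^1}$ has moments of all orders.*

*(b) The lower bounds with $\mathcal H_{Z_*}$ and $I_{Z_*}$ hold uniformly over initial laws carried by any fixed bounded set. The matching upper bounds hold uniformly over $\mathcal P(Z_*)$. Moreover $I_{Z_*}=I$ on $\mathcal P(Z_*)$.*

*(c) For $\Phi\in C_b(H^1)$, the limit $\lim_n\frac1n\log\mathbb E_{u_0}e^{\Phi(u_1)+\dots+\Phi(u_n)}$ exists for every $u_0$. It takes only finitely many values as $u_0$ ranges over $H^1$.*

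Part (b) contains the Main Theorem of [CX], and part (a) answers the question left open there. The rate function of [CX] cannot be kept in general.

**Theorem 2.** *For every odd $p\ge3$ there is a noise (N1), with $a\equiv\chi\equiv1$ and all $b_{j,k}>0$, such that the upper bound with rate function $I_{Z_*}$ fails for a nonempty open set of initial data.*

The main idea is the following. The squeezing coupling between two nearby solutions may fail at a given step. Since $S$ is Lipschitz, one failure need only multiply their distance by a constant. To separate, the solutions must therefore fail at a positive proportion of steps, and this is superexponentially unlikely. This observation replaces irreducibility.

## 2. The abstract theorem

Let $Y\subset X$ be nonempty, compact and invariant, and let $d_Y=\operatorname{dist}(\cdot,Y)$. We assume:

**(A)** There are $\kappa>0$ and a Borel function $V\ge1$, bounded on bounded sets, such that $d_Y(x_n)\le V(x_0)e^{-\kappa n}$ along every trajectory.

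**(L)** There are $L\ge1$ and $r_0>0$ such that each map $S(\cdot,\zeta)$, $\zeta\in K$, is $L$-Lipschitz on $X_0=\{d_Y\le r_0\}$.

**(C)** There are $q\in[0,1)$ and a nondecreasing $g:[0,\infty)\to[0,1]$ with $g(0+)=0$ such that, for all $y,y'\in Y$, some coupling $\Gamma$ of $P(y,\cdot)$ and $P(y',\cdot)$ satisfies
$$\Gamma\{(z,z'):d(z,z')>q\,d(y,y')\}\le g(d(y,y')).$$

By compactness of $Y\times K$, condition (L) holds whenever $S$ is locally Lipschitz.

Let $\mathcal M$ be a nonempty family of initial laws. A point $z$ is *accessible for $\mathcal M$* if for every open $U\ni z$ there is $k\ge0$ with $\inf_{\mu\in\mathcal M}\mathbb P_\mu(x_k\in U)>0$.

**Theorem 3.** *Assume (A), (L) and (C).*

*(i) If every point of a closed set $Z$ is accessible for $\mathcal M$, then for every open $G$,*
$$\liminf_n\frac1n\log\inf_{\mu\in\mathcal M}\mathbb P_\mu(R_n\in G)\ge-\inf_G\mathcal H_Z.$$

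*(ii) Suppose $\sup_{\mu\in\mathcal M}\int V^j d\mu<\infty$ for all $j$, and every $\mu\in\mathcal M$ is carried by the closed invariant set $Z$. Then for every closed $C$,*
$$\limsup_n\frac1n\log\sup_{\mu\in\mathcal M}\mathbb P_\mu(R_n\in C)\le-\inf_C\mathcal H_Z.$$

*(iii) If $\int V^jd\mu<\infty$ for all $j$, then under $\mathbb P_\mu$ the sequence $R_n$ satisfies the LDP with good rate function $\mathcal H_{\mathcal A(\operatorname{supp}\mu)}$.*

*(iv) For $\Phi\in C_b(X)$, the limit $\Lambda(x)=\lim_n\frac1n\log\mathbb E_xe^{n\langle\Phi,L_n\rangle}$ exists for all $x\in X$, and $\Lambda$ takes finitely many values.*

Since $L_n$ is the time-1 marginal of $R_n$, statements (i)–(iii) also hold for $L_n$, with $I_Z$ in place of $\mathcal H_Z$.

The ordering condition cannot be dropped from Theorem 3. Every finite chain satisfies the hypotheses with the discrete metric. Let a state $o$ jump to $+$ or $-$ with equal probabilities. Let each of $\pm$ stay put with probability $1/2$ and otherwise jump to a common absorbing state. From $o$, the rate is $\log2$ at $\delta_\pm$ and $\infty$ at their midpoint, although $I$ is finite there. We do not claim that such nonconvexity occurs for (1).

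We record two elementary facts. First, by continuity of $S$ and since $K=\operatorname{supp}\ell$:

**(R)** If an open set $U$ meets $\mathcal A(y)$, there are $k\ge0$ and an open $U'\ni y$ with $\inf_{x\in U'}\mathbb P_x(x_k\in U)>0$.

Second, $\mathcal H=\infty$ outside the compact set $\mathcal K=\mathcal P(Y^{\mathbb N_0})$. Indeed, if $\mathcal H(Q)<\infty$, then $Q$-almost every path is a trajectory. Then (A) and stationarity give $Q_0(Y)=1$.

## 3. Trapping and shadowing

Fix $\lambda$ with $\max\{q,e^{-\kappa}\}<\lambda<1$ and put $c_0=(\lambda-q)/(2L)$. For $0<r\le r_0$, let $X(r)$ be the closed set of points from which every trajectory satisfies
$$d_Y(x_k)\le c_0r\lambda^k\qquad(k\ge0).\tag2$$
Such trajectories stay in $X_0$.

**Lemma 4.** *The set $X(r)$ contains $\{d_Y<\delta\}$ for some $\delta>0$. Along any trajectory, $x_j\in X(r)$ as soon as $V(x_0)e^{-\kappa j}\le c_0r$.*

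*Proof.* The second claim is immediate from (A). For the first, $V$ is bounded on $X_0$, so there is $k_0$ such that (2) holds for $k\ge k_0$ whenever $x_0\in X_0$. For $k<k_0$, condition (L) and the invariance of $Y$ give $d_Y(x_k)\le L^kd_Y(x_0)$, provided $L^{k_0}d_Y(x_0)\le r_0$. Now take $\delta$ small. ∎

Let $\Sigma_{y,x}$ be the law of $(S(y,\eta_0),S(x,\eta_0))$. We use the standard fact that disintegrations and densities of Borel kernels on Polish spaces can be chosen jointly Borel [Ka, Chapter 1].

**Lemma 5.** *There is a Borel family of couplings $\Gamma_{y,x}$ of $P(y,\cdot)$ and $P(x,\cdot)$, for $(y,x)\in Y\times X_0$, such that*
$$\Gamma_{y,x}(\mathcal G_{y,x})\ge1-g(2d(y,x)),\quad\text{where }\ \mathcal G_{y,x}=\{(z,z'):d(z,z')\le q\,d(y,x)+2L\,d_Y(x)\}.$$

*Proof.* We may assume throughout that $g$ is right-continuous. The triples $(y,y',\Gamma)$ satisfying (C) then form a closed subset of the compact space $Y^2\times\mathcal P(Y^2)$. By the Kuratowski–Ryll-Nardzewski theorem, $\Gamma$ can be chosen Borel in $(y,y')$. Likewise there is a Borel nearest-point map $\pi:X\to Y$.

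Glue the coupling for $(y,\pi x)$ to $\Sigma_{\pi x,x}$ along their common marginal. We have $d(y,\pi x)\le d(y,x)+d_Y(x)\le2d(y,x)$. So, outside an event of probability at most $g(2d(y,x))$, the two outer points are at distance at most $q(d(y,x)+d_Y(x))+L\,d_Y(x)$. ∎

The next lemma says that a chain which has spent a long time near an invariant set is very unlikely to leave it.

**Lemma 6 (trapping).** *For every $M>0$ there are $\gamma>0$ and $r_M\in(0,r_0]$ with the following property. Let $A\subset Y$ be nonempty, closed and invariant, let $0<\rho\le r\le r_M$, and let $x\in X(r)$. Put $a_k=\operatorname{dist}(x_k,A)$ and $N_k=\#\{j<k:a_j\le r\}$. Then for all $m\ge0$,*
$$\mathbb P_x\{\exists k:\ a_k\ge\rho,\ N_k\ge m\}\le(r/\rho)^\gamma e^{-Mm}.$$

*Proof.* Choose $\gamma$ with $\lambda^\gamma\le e^{-M}/2$, and then $r_M$ with $g(2r_M)L^\gamma\le e^{-M}/2$. Set
$$\Delta_k=\max\{a_k,r\lambda^k\},\qquad W_k=\min\{1,\Delta_k/r\}^\gamma .$$
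If $a_k>r$, then $W_{k+1}\le1=W_k$.

Suppose $a_k\le r$, so that $\Delta_k\le r$. Let $y\in A$ be a point nearest to $x_k$. Since $S(y,\eta_k)\in A$, condition (L) gives $\Delta_{k+1}\le L\Delta_k$. By Lemma 5 and (2), with conditional probability at least $1-g(2r)$,
$$a_{k+1}\le qa_k+(\lambda-q)r\lambda^k\le\lambda\Delta_k,$$
and in that case $\Delta_{k+1}\le\lambda\Delta_k$. Hence
$$\mathbb E_x[W_{k+1}\mid x_0,\dots,x_k]\le(\lambda^\gamma+g(2r)L^\gamma)W_k\le e^{-M}W_k .$$
Thus $e^{MN_k}W_k$ is a nonnegative supermartingale starting at $1$. On the event in the statement it reaches $e^{Mm}(\rho/r)^\gamma$. The maximal inequality finishes the proof. ∎

In the next lemma a "follower" $(x_k)$ tracks a "leader" $(y_k)$. The follower need not have the law of the chain, but its law is dominated by that law up to a small exponential factor.

**Lemma 7 (shadowing).** *For all $M,\varepsilon,\rho>0$ there is $\delta>0$ with the following property. If $y\in Y$ and $d(y,x)<\delta$, then some filtered probability space $(\Omega,(\mathcal F_k),\mathbf P)$ carries an adapted process $(y_k,x_k)$ starting at $(y,x)$ and a stopping time $\tau\in\{1,2,\dots,\infty\}$ such that:*

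1. *given $\mathcal F_k$, the law of $y_{k+1}$ is $P(y_k,\cdot)$;*
2. *$d(y_k,x_k)\le\rho$ for $k<\tau$;*
3. *$\mathbf P(\tau=k)\le e^{-Mk}$ for $1\le k<\infty$;*
4. *$\mathbf P\{(x_0,\dots,x_n)\in B,\ \tau>n\}\le e^{\varepsilon n}\,\mathbb P_x\{(x_0,\dots,x_n)\in B\}$ for all $n$ and all Borel $B$.*

*Proof.* Choose $\theta\in(0,1/2)$ so small that
$$\lambda(L/\lambda)^\theta\le1,\qquad-\theta\log\theta-(1-\theta)\log(1-\theta)\le\varepsilon.$$
Choose $r\le\min\{\rho,r_0\}$ with $2g(2r)^\theta\le e^{-M}$. By Lemma 4, choose $\delta\le r$ with $\{d_Y<\delta\}\subset X(r)$.

For $(y,x)\in Y\times X_0$, let $\Gamma^0_{y,x}$ be the restriction of $\Gamma_{y,x}$ to $\mathcal G_{y,x}$. Its first marginal has the form $(1-w_{y,x}(z))P(y,dz)$ with $0\le w_{y,x}\le1$. Put
$$\Gamma^1_{y,x}(dz,dz')=w_{y,x}(z)\,\Sigma_{y,x}(dz,dz').$$
These kernels have three properties.

- $\Gamma^0_{y,x}+\Gamma^1_{y,x}$ is a probability measure with first marginal $P(y,\cdot)$.
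- Each of $\Gamma^0_{y,x}$ and $\Gamma^1_{y,x}$ has second marginal at most $P(x,\cdot)$.
- $\Gamma^1_{y,x}$ has mass at most $g(2d(y,x))$ and is carried by $\{d(z,z')\le L\,d(y,x)\}$.

Given the past, draw $(y_{k+1},x_{k+1},\beta_{k+1})$ from $\Gamma^0_{y_k,x_k}\otimes\delta_0+\Gamma^1_{y_k,x_k}\otimes\delta_1$. Almost surely both $(y_k)$ and $(x_k)$ are trajectories. So $y_k\in Y$, the $x_k$ satisfy (2), and the construction continues forever. Property 1 is clear. Set
$$s_k=\beta_1+\dots+\beta_k,\qquad\tau=\inf\{k\ge1:s_k>\theta k\}.$$

We claim that $d(y_k,x_k)\le\rho_k:=r\lambda^k(L/\lambda)^{s_k}$. This holds for $k=0$; assume it for $k$. If $\beta_{k+1}=0$, the next distance is at most $q\rho_k+(\lambda-q)r\lambda^k\le\lambda\rho_k=\rho_{k+1}$. If $\beta_{k+1}=1$, it is at most $L\rho_k=\rho_{k+1}$. This proves the claim. For $k<\tau$ we have $\rho_k\le r$, which gives property 2.

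It follows that $\mathbf P(\beta_{j+1}=1\mid\mathcal F_j)\le g(2r)$ on $\{j<\tau\}$. A word $(\beta_1,\dots,\beta_k)$ with $\tau=k$ has more than $\theta k$ ones, so it has probability at most $g(2r)^{\theta k}$. There are at most $2^k$ such words, which gives property 3.

Finally fix a word $b\in\{0,1\}^n$. Integrate out the steps $n,n-1,\dots,1$ in turn, using the bound on second marginals each time. This gives
$$\mathbf P\{(x_0,\dots,x_n)\in B,\ (\beta_1,\dots,\beta_n)=b\}\le\mathbb P_x\{(x_0,\dots,x_n)\in B\}.$$
On $\{\tau>n\}$ the word has at most $\theta n$ ones. There are at most $e^{\varepsilon n}$ such words, which gives property 4. ∎

## 4. The upper bound

We prove Theorem 3(ii). Write $\bar s(B)=\limsup_n\frac1n\log\sup_{\mathcal M}\mathbb P_\mu(R_n\in B)$. By the moment assumption, for each $\varepsilon>0$ the complement of
$$\Omega_{n,\varepsilon}=\{V(x_0)\le e^{\kappa\varepsilon n/2}\}$$
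has superexponentially small probability, uniformly over $\mathcal M$.

**Step 1: $\bar s(G^c)=-\infty$ for every open $G\supset\mathcal K$.**

Use the Kantorovich metric associated with the metric $\sum_j2^{-j-1}\min\{1,d(\omega_j,\omega'_j)\}$ on $X^{\mathbb N_0}$. On $\Omega_{n,\varepsilon}$ we have $d_Y(x_k)\le e^{-\kappa\varepsilon n/2}$ for all $k\ge\varepsilon n$. So $R_n$ is within $2\varepsilon$ of $\mathcal K$ for large $n$. Since $\mathcal K$ is compact, this forces $R_n\in G$ when $\varepsilon$ is small.

**Step 2: if $Q\in\mathcal K$ and $0<b<\mathcal H_Z(Q)$, then $\bar s(G)\le-b$ for some open $G\ni Q$.**

At least one of the following four cases occurs.

*Case 1: $Q$ is not stationary.* Let $T$ be the shift. Some bounded continuous $f$ has $\langle f-f\circ T,Q\rangle\ne0$, whereas $|\langle f-f\circ T,R_n\rangle|\le2\|f\|_\infty/n$. So $R_n$ avoids a neighbourhood of $Q$ for large $n$.

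*Case 2: $Q_0(Z)<1$.* Almost surely $R_n$ avoids the open set $\{Q':Q'_0(Z)<1\}$.

*Case 3: $Q$ is stationary and $\mathcal H(Q)>b$.* Relative entropy converges along increasing $\sigma$-fields, so $\operatorname{Ent}(Q_{[0,m]}\mid Q_{[0,m-1]}\otimes P)>b$ for some $m\ge1$. For $f\in C_b(X^{m+1})$ define the bounded continuous function
$$\hat f(\omega_0,\dots,\omega_{m-1})=\log\int e^{f(\omega_0,\dots,\omega_{m-1},z)}P(\omega_{m-1},dz).$$
By Jensen's inequality and the variational formula for entropy, some $f$ satisfies
$$\langle f-\hat f,Q\rangle\ge\langle f,Q\rangle-\log\langle e^{\hat f},Q\rangle>b.$$
The Markov property gives $\mathbb E_\mu e^{n\langle f-\hat f,R_n\rangle}=1$. By Chebyshev's inequality, $G=\{Q':\langle f-\hat f,Q'\rangle>b\}$ works.

*Case 4: $\sigma=Q_0$ is not ordered.* For $U$ in a countable base of $X$, let $A_U$ be the set of $y\in Y$ from which no trajectory meets $U$. It is closed, invariant and disjoint from $U$. Every incomparable pair in $Y^2$ lies in one of the countably many sets $(A_U\setminus A_{U'})\times(A_{U'}\setminus A_U)$. Hence there are closed invariant sets $A,A'\subset Y$ with $\sigma(A\setminus A')>0$ and $\sigma(A'\setminus A)>0$.

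Consequently there is $c>0$ such that, for all small $r$, both open sets
$$O=\{\operatorname{dist}(\cdot,A)<r<\operatorname{dist}(\cdot,A')\},\qquad O'=\{\operatorname{dist}(\cdot,A')<r<\operatorname{dist}(\cdot,A)\}$$
have $\sigma$-measure greater than $3c$. Fix such an $r\le r_M$, where $M=b/c$. Let
$$G=\{Q':Q'_0(O)>3c,\ Q'_0(O')>3c\}.$$

Let $n$ be large and $j=\lceil cn\rceil$. On $\Omega_{n,c}$ we have $x_j\in X(r)$ by Lemma 4. If $R_n\in G$, the chain visits each of $O$ and $O'$ at least $cn$ times during $[j,n)$. Consider its last visit to $O\cup O'$ in this interval. If this visit is to $O'$, the chain is then at distance more than $r$ from $A$, after at least $cn$ steps within $r$ of $A$. Otherwise the same holds with $A'$ in place of $A$.

The Markov property at time $j$ and Lemma 6 with $\rho=r$ give
$$\mathbb P_\mu(\{R_n\in G\}\cap\Omega_{n,c})\le2e^{-Mcn}=2e^{-bn}.$$

**Step 3.** Let $C$ be closed and $0<b<\inf_C\mathcal H_Z$. Cover $C\cap\mathcal K$ by finitely many sets $G_i$ from Step 2. The open set $G=C^c\cup\bigcup G_i$ contains $\mathcal K$, and $C\subset G^c\cup\bigcup G_i$. By Step 1, $\bar s(C)\le-b$. ∎

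## 5. The lower bound

We combine Donsker and Varadhan's change of measure [DV] with Lemma 7.

A **regime** is a quadruple $(y,\mathbb Q,\nu,h)$, with $y\in Y$, $\mathbb Q\in\mathcal P(X^{\mathbb N_0})$, $\nu\in\mathcal K$ and $h\in\mathbb R$, such that:

- for each $n$, the law of $(x_0,\dots,x_n)$ under $\mathbb Q$ has a density $D_n$ with respect to its law under $\mathbb P_y$;
- $\mathbb Q$-almost surely, $R_n\to\nu$ and $\frac1n\log D_n\to h$;
- $y\in\operatorname{supp}\nu_0$.

Necessarily $h\ge0$, because $\mathbb Q(D_n\le e^{-\varepsilon n})\le e^{-\varepsilon n}$.

**Lemma 8.** *If $\mathcal H(Q)<\infty$, there is a random regime such that $y$ has law $Q_0$, the mean of $\nu$ is $Q$, and the mean of $h$ is $\mathcal H(Q)$.*

*Proof.* The measure $\bar Q$ lives on $Y^{\mathbb Z}$. Given the past $\omega^-=(\omega_j)_{j\le0}$, the law of $\omega_1$ has a density $f(\omega^-,\cdot)$ with respect to $P(\omega_0,\cdot)$. The function $\psi(\omega)=\log f(\omega^-,\omega_1)$ is $\bar Q$-integrable with mean $\mathcal H(Q)$.

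Let $\mathbb Q_{\omega^-}$ be the conditional law of $(\omega_k)_{k\ge0}$ given $\omega^-$. By stationarity, its densities with respect to $\mathbb P_{\omega_0}$ are $D_n=\exp\sum_{k=0}^{n-1}\psi\circ T^k$.

By Birkhoff's theorem, $\frac1n\log D_n\to h_\omega$ and $R_n\to\nu_\omega$ almost surely. Here $h_\omega$ and $\langle F,\nu_\omega\rangle$ are the conditional expectations of $\psi$ and $F$ given the invariant $\sigma$-field, so the means are as claimed.

Backward averages have the same limits. Applying this to $\psi$ and to a countable dense set of continuous cylinder functions shows that $h_\omega$ and $\nu_\omega$ agree almost surely with functions of $\omega^-$. Hence they are $\mathbb Q_{\omega^-}$-almost surely constant, for almost every $\omega^-$.

Finally, for each set $U$ in a countable base, conditioning on the invariant $\sigma$-field gives $\bar Q\{\omega_0\in U,\ (\nu_\omega)_0(U)=0\}=0$. So $\omega_0\in\operatorname{supp}(\nu_\omega)_0$ almost surely. Thus $(\omega_0,\mathbb Q_{\omega^-},\nu_\omega,h_\omega)$ is almost surely a regime. ∎

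Let $F:X^{m+1}\to\mathbb R^l$ be Lipschitz, with $|F|\le1$ and $m\ge1$. Write $F_t=\sum_{k=0}^{t-m}F(x_k,\dots,x_{k+m})$.

**Lemma 9.** *Let $(y,\mathbb Q,\nu,h)$ be a regime, let $U\ni y$ be open, and let $\varepsilon\in(0,1)$. There is $\delta>0$ such that, for every large $n$, some integer $t\in[(1-\varepsilon)n,n]$ satisfies*
$$\inf_{x\in B(y,\delta)}\mathbb P_x\big\{x_t\in U,\ |F_t-t\langle F,\nu\rangle|\le2\varepsilon t\big\}\ge e^{-(h+3\varepsilon)n}.$$

*Proof.* Choose $\rho>0$ such that $B(y,2\rho)\subset U$, and such that moving all arguments of $F$ by at most $\rho$ changes $F$ by at most $\varepsilon$. Let $\varphi=(1-d(\cdot,y)/\rho)^+$ and $c=\langle\varphi,\nu_0\rangle>0$.

The Cesàro means of $\mathbb E_{\mathbb Q}\varphi(x_t)$ converge to $c$. So do its averages over $t\in[(1-\varepsilon)n,n]$. For large $n$ we can therefore pick $t$ in this interval with $\mathbb Q\{d(x_t,y)<\rho\}\ge c/2$.

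Since $\sup_{k\ge1}\frac1k\log D_k<\infty$ almost surely under $\mathbb Q$, there is $M_0$ with $\mathbb Q\{D_k\le e^{M_0k}\ \forall k\ge1\}\ge1-c/8$. Let $B$ be the event
$$d(x_t,y)<\rho,\quad|F_t-t\langle F,\nu\rangle|\le\varepsilon t,\quad D_t\le e^{(h+\varepsilon)t},\quad D_k\le e^{M_0k}\ \ (1\le k\le t).$$
For large $n$ we have $\mathbb Q(B)\ge c/4$.

Choose $M$ with $\sum_{k\ge1}e^{(M_0-M)k}\le c/8$, and take $\delta$ from Lemma 7 for $M,\varepsilon,\rho$. It does not depend on $n$. For $x\in B(y,\delta)$, take the process of Lemma 7, and evaluate $B$ and $D_k$ on the leader. By property 1, $(D_k)$ is an $(\mathcal F_k)$-martingale and $\mathbf E[D_t1_B]=\mathbb Q(B)$. By property 3,
$$\mathbf E[D_t1_B1_{\tau\le t}]\le\sum_{k=1}^t\mathbf E\big[D_k1_{\{D_k\le e^{M_0k},\ \tau=k\}}\big]\le\frac c8 .$$
Hence $\mathbf E[D_t1_B1_{\tau>t}]\ge c/8$, and so $\mathbf P(B,\ \tau>t)\ge\frac c8e^{-(h+\varepsilon)t}$.

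On $B\cap\{\tau>t\}$, property 2 shows that the follower realises the event in the statement. By property 4, the $\mathbb P_x$-probability of that event is at least $\frac c8e^{-(h+2\varepsilon)t}$. For large $n$ this exceeds $e^{-(h+3\varepsilon)n}$. ∎

**Lemma 10.** *Let $(y^i,\mathbb Q^i,\nu^i,h^i)$, $1\le i\le J$, be regimes. Suppose $y^1$ is accessible for $\mathcal M$ and $y^1\rightsquigarrow\dots\rightsquigarrow y^J$. Put $\bar\nu=\frac1J\sum\nu^i$ and $\bar h=\frac1J\sum h^i$. Then for every open $G\ni\bar\nu$,*
$$\liminf_n\frac1n\log\inf_{\mathcal M}\mathbb P_\mu(R_n\in G)\ge-\bar h.$$

*Proof.* Bounded Lipschitz cylinder functions generate the weak topology. So for some $F$ as above and all small $\varepsilon$,
$$G\supset\{Q:|\langle F,Q\rangle-\langle F,\bar\nu\rangle|<5\varepsilon\}.$$

We choose neighbourhoods backwards, starting from $U_J=X$. Given $U_i\ni y^i$, let $\delta_i$ be given by Lemma 9. If $i\ge2$, then (R) provides $k_i$, $c_i>0$ and an open $U_{i-1}\ni y^{i-1}$ with
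$$\mathbb P_x\{x_{k_i}\in B(y^i,\delta_i)\}\ge c_i\qquad(x\in U_{i-1}).$$
For $i=1$, accessibility provides $k_1$ and $c_1>0$ with $\mathbb P_\mu\{x_{k_1}\in B(y^1,\delta_1)\}\ge c_1$ for all $\mu\in\mathcal M$.

Let $n'=\lfloor(n-\sum k_i)/J\rfloor$, and let $t_i\in[(1-\varepsilon)n',n']$ be given by Lemma 9. For $i=1,\dots,J$ in turn, require the chain to enter $B(y^i,\delta_i)$ in $k_i$ steps, and then to realise the event of Lemma 9 in the next $t_i$ steps. By the Markov property this has probability at least $c_1\cdots c_J\,e^{-(\bar h+3\varepsilon)n}$.

On this event, at most $\varepsilon n+O(1)$ terms of the sum $n\langle F,R_n\rangle$ lie outside the $J$ blocks. The block sums add up to within $2\varepsilon n$ of $\sum t_i\langle F,\nu^i\rangle$. This in turn is within $\varepsilon n+O(1)$ of $n\langle F,\bar\nu\rangle$. So $R_n\in G$ for large $n$. Let $\varepsilon\to0$. ∎

**Proof of Theorem 3(i).** Let $Q\in G$ with $\mathcal H_Z(Q)<\infty$. Take independent copies $(y^i,\mathbb Q^i,\nu^i,h^i)$, $i\ge1$, of the random regime of Lemma 8. Since $Q_0$ is ordered and carried by $Z$, almost surely all the $y^i$ lie in $Z$ and are pairwise comparable. By the law of large numbers, almost surely
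$$\frac1J\sum_{i\le J}\nu^i\to Q,\qquad\frac1J\sum_{i\le J}h^i\to\mathcal H(Q).$$
Fix such a realisation. For large $J$, relabel the first $J$ regimes so that $y^1\rightsquigarrow\dots\rightsquigarrow y^J$, and apply Lemma 10. Then let $J\to\infty$. ∎

**Proof of Theorem 3(iii).** Let $Z=\mathcal A(\operatorname{supp}\mu)$. By (R), every point of $Z$ is accessible for $\{\mu\}$. So (i) and (ii) both hold with $\mathcal H_Z$.

If $Q\in\mathcal K$ and $0<b<\mathcal H_Z(Q)$, Step 2 of Section 4 gives an open $G\ni Q$ with $\bar s(G)\le-b$. Then (i) forces $\mathcal H_Z\ge b$ on $G$. Since $\mathcal H_Z=\infty$ off the compact set $\mathcal K$, it is lower semicontinuous with compact level sets. ∎

**Proof of Theorem 3(iv).** By (iii) and Varadhan's lemma [DZ, Theorem 4.3.1], the limit exists and
$$\Lambda(x)=\max_Q\big(\langle\Phi,Q_0\rangle-\mathcal H_{\mathcal A(x)}(Q)\big).$$
Call $\langle\Phi,\nu_0\rangle-h$ the *value* of a regime. By Lemma 10 with $J=1$, every regime with $y\in\mathcal A(x)$ has value at most $\Lambda(x)$. By Lemma 8 applied to a maximiser, some such regime has value exactly $\Lambda(x)$. As $\Lambda(x)\ge\inf\Phi$, this regime has $h\le b:=\sup\Phi-\inf\Phi$.

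Suppose $\Lambda(x^1),\Lambda(x^2),\dots$ are pairwise distinct, and choose such optimal regimes $(y^j,\mathbb Q^j,\nu^j,h^j)$. Passing to a subsequence, we may assume that $\nu^j_0$ converges in $\mathcal P(Y)$. Let $M=2b+2$ and $r=r_M$. The measure $\nu_0^i$ is carried by $A_i=\mathcal A(y^i)\subset Y$. Hence $\nu^j_0\{\operatorname{dist}(\cdot,A_i)<r\}>1/2$ for all large $i$ and $j$.

Fix such $i\ne j$ and apply Lemma 6 to $A_i$, starting from $y^j$. For each $\rho\in(0,r]$,
$$\mathbb Q^j\{a_k\ge\rho,\ N_k\ge k/2,\ D_k\le e^{(b+1/2)k}\}\le(r/\rho)^\gamma e^{-k/2}.$$
The last two conditions in this event hold $\mathbb Q^j$-almost surely for all large $k$. By the Borel–Cantelli lemma, $a_k\to0$ almost surely. Therefore $y^j\in\operatorname{supp}\nu_0^j\subset A_i\subset\mathcal A(x^i)$, and so $\Lambda(x^j)\le\Lambda(x^i)$. Exchanging $i$ and $j$ gives equality, a contradiction. ∎

## 6. Applications to PDEs

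Since (C) requires no rate for $g$, it has a simple sufficient condition. The idea of deriving couplings from stabilisation is taken from [Sh, KNS].

**Lemma 11.** *Let $X,E$ be separable real Hilbert spaces, let $S:X\times E\to X$ be $C^1$, and let $Y$ be compact and invariant. Let $\eta_0=\sum b_k\xi_k\psi_k$, where $(\psi_k)$ is an orthonormal basis of $E$, $\sum b_k^2<\infty$, and the $\xi_k\in[-1,1]$ are independent and have densities. Put $E_m=\operatorname{span}\{\psi_k:k\le m,\ b_k\ne0\}$.*

*Suppose there is $q<1$ such that, for every $y\in Y$ and $\ell$-almost every $\zeta$, there are $m$ and a bounded linear map $B:X\to E_m$ with*
$$\|D_xS(y,\zeta)+D_\zeta S(y,\zeta)B\|<q.\tag3$$
*Then (C) holds.*

*Proof.* Fix $\bar y\in Y$ and $\varepsilon>0$. By compactness of $Y$, it suffices to find couplings with failure probability at most $2\varepsilon$ for all $y,y'\in Y$ near $\bar y$.

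If (3) holds at $(\bar y,\bar\zeta)$, the mean value inequality gives
$$\|S(y',\zeta+B(y'-y))-S(y,\zeta)\|\le q\|y'-y\|\tag4$$
for $\zeta$ near $\bar\zeta$ and $y,y'$ near $\bar y$. By separability and inner regularity, there are disjoint compact sets $C_1,\dots,C_J$ of total $\ell$-measure above $1-\varepsilon$, and maps $B_j:X\to E_m$ with a common $m$, such that (4) holds with $B_j$ for all $\zeta\in C_j$ and all $y,y'$ near $\bar y$.

Put $v_j=B_j(y'-y)$. Translations are continuous in $L^1(E_m)$. So for $y,y'$ close enough to $\bar y$, the measures $\ell_j=1_{C_j}\big(\ell\wedge\ell(\cdot+v_j)\big)$ have total mass above $1-2\varepsilon$, and the sets $C_j+v_j$ are disjoint.

The sum of the images of $\ell_j$ under $\zeta\mapsto(\zeta,\zeta+v_j)$ then has both marginals at most $\ell$. Complete it to a coupling of $\ell$ with itself, and push it forward by $(S(y,\cdot),S(y',\cdot))$. ∎

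**Proof of Theorem 1.** The time-one map $S$ of (1) is locally Lipschitz [CX, Section 2.2], so (L) holds. Replacing the $H^1$ norm by an equivalent one does not affect the conclusions.

For (N1), [CXZZ, Section 5.3] provides a compact invariant set $Y$ satisfying (A). It also proves (C) on $Y$, for an equivalent norm, with $g(r)=\min\{1,Cr\}$.

For (N2), the following are verified in [CXZ, Section 5] as hypotheses (H1), (H2), (H4) and (H5) of that paper, for a smooth map $S$ between Hilbert spaces.

- A compact invariant set $Y$ satisfies (A).
- There is $q_0<1$ such that, for $y\in Y$ and $\zeta\in K$, some compact operator $T_{y,\zeta}$ satisfies $\|D_xS(y,\zeta)-T_{y,\zeta}\|\le q_0$.
- For each $y\in Y$, the operator $D_\zeta S(y,\zeta)$ has dense range for $\ell$-almost every $\zeta$.
- The noise has the form in Lemma 11, with all $b_k>0$.

Let $\Pi_m$ be the orthogonal projection onto $D_\zeta S(y,\zeta)E_m$. When the range is dense, $\|T_{y,\zeta}-\Pi_mT_{y,\zeta}\|\to0$. Choose $B:X\to E_m$ with $D_\zeta S(y,\zeta)B=-\Pi_mT_{y,\zeta}$. For large $m$ this gives (3) with $q=(1+q_0)/2$, so (C) holds.

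In both cases [CXZZ, Theorem 2.1] gives, after decreasing $\kappa$,
$$\|u_n\|_{H^1}\le C+C(1+\|u_0\|_{H^1})^{p+1}e^{-\kappa n}$$
along every trajectory. Use this bound until $(1+\|u_0\|_{H^1})^{p+1}e^{-\kappa n}\le1$, and apply (A) from that time on. This shows that (A) holds with $V(u)=C'(1+\|u\|_{H^1})^{p+1}$. Parts (a) and (c) now follow from Theorem 3(iii) and (iv).

For (b), the compact set $Z_*$ is invariant because $\mu_*=S_*(\mu_*\otimes\ell)$. By uniform mixing, each point of $Z_*$ is accessible for the family of all laws on a given bounded set. In particular $Z_*\subset\mathcal A(u)$ for every $u$, so every measure on $Z_*$ is ordered. Apply Theorem 3(i) and (ii). ∎

**The wave equation.** The abstract setting of [CLXZ] has a locally Lipschitz $S$, and its hypotheses (AC) and (C) imply our (A) and (C). By [LWXZZ], they hold for the locally damped cubic wave equation in three dimensions under the assumptions of the Main Theorem of [CLXZ]. Theorem 3 therefore gives a full LDP for this equation, from every initial state in the energy space.

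**The kicked Navier–Stokes system.** In the setting of [CX, Section 2.3.2], $S(u,\zeta)=S_1(u)+\zeta$ on the space $H$ of divergence-free $L^2$ fields, and $\|\zeta\|\le\sqrt{\mathbf B}$. The time-one map $S_1$ is $C^1$, satisfies $\|S_1u\|\le e^{-\kappa}\|u\|$, and is Lipschitz from bounded subsets of $H$ into $H^1_0$ (see [KS]).

Let $\mathcal B$ be the closed ball of radius $1+\sqrt{\mathbf B}/(1-e^{-\kappa})$. Then $Y=\overline{S_1(\mathcal B)}+K\subset\mathcal B$ is compact and invariant. Moreover $u_{n+1}\in Y$ once $e^{-\kappa n}\|u_0\|\le1$, which gives (A) with $V(u)=C(1+\|u\|)$.

Let $\Pi_N$ project onto the first $N$ basis vectors. For some $N=N(\mathbf B)$ we have $\|(1-\Pi_N)DS_1\|\le1/2$ on $\mathcal B$. If $b_1,\dots,b_N\ne0$, then (3) holds with $B=-\Pi_NDS_1(y)$. So the full LDP holds for every $u_0\in H$. This settles the question for this parabolic model as well.

## 7. Proof of Theorem 2

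The mechanism is the classical bistability of a resonantly driven nonlinear oscillator.

Take $a\equiv\chi\equiv1$, and let $(\alpha_j)$ be the real trigonometric basis. Give all the $\theta$'s the same $C^1$ density, positive on $(-1,1)$. Let $\omega\in2\pi\mathbb N$ and $A=\omega^{1/(p-1)}$.

Set $b_{j,0}=2\sqrt\pi A$ for the two indices $j$ of $\sqrt2\cos\omega t$ and $\sqrt2\sin\omega t$. Take all other $b_{j,k}$ positive and so small that
$$\eta_n=2A(\theta_n'\cos\omega t+\theta_n''\sin\omega t)+\tilde\eta_n,\qquad\|\tilde\eta_n\|_{L^2(0,1;H^{1+s})}\le\epsilon,$$
where $\theta'_n,\theta''_n\in[-1,1]+i[-1,1]$. Since no coefficient vanishes, (N1) holds whatever $N$ is. Unmarked norms below are $H^1$ norms.

**Step 1: $Z_*$ lies in the unit ball.** Let $u_0=0$. Integrating by parts on each unit time interval gives
$$\sup_t\Big\|\int_0^te^{(t-t')(i\partial_x^2-1)}\eta(t')\,dt'\Big\|\le C(A/\omega+\epsilon)\le C(\omega^{-1/2}+\epsilon).$$
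Since $H^1$ is an algebra, Duhamel's formula shows that $m(t)=\sup_{t'\le t}\|u(t')\|$ satisfies
$$m\le C(\omega^{-1/2}+\epsilon)+Cm^p,$$
with $C$ depending only on $p$. By continuity, $m\le1$ for all time if $\omega\ge\omega_0$ and $\epsilon\le\epsilon_0$, for suitable $\omega_0$ and $\epsilon_0>0$. Hence $Z_*\subset\mathcal A(0)\subset\bar B(0,1)$.

Fix $\omega\ge\omega_0$ so large that the constant function $A$ has norm at least $3$.

**Step 2: a stable large solution.** The function $Ae^{-i\omega t}$ solves (1) with force $iAe^{-i\omega t}$. This force corresponds to $\theta_n'=i/2$, $\theta_n''=1/2$ and $\tilde\eta_n=0$. Writing $u=(A+v)e^{-i\omega t}$ turns (1) into
$$iv_t+v_{xx}+iv=c\operatorname{Re}v+\mathcal N(v)+\xi,\qquad c=(p-1)\omega,\quad\xi=e^{i\omega t}\eta-iA,$$
where $\|\mathcal N(v)\|\le C_\omega\|v\|^2$ for $\|v\|\le1$.

Let $v=v_1+iv_2$ with $v_1,v_2$ real. On the $k$-th Fourier coefficients of $(v_1,v_2)$, the linear flow is $e^{-t}e^{tM_k}$, where
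$$M_k=\begin{pmatrix}0&k^2\\-k^2-c&0\end{pmatrix}.$$
For $k\neq0$, the flow $e^{tM_k}$ preserves $(k^2+c)|\hat v_1|^2+k^2|\hat v_2|^2$, so its norm is at most $\sqrt{1+c}$. For $k=0$ its norm is at most $1+ct$. The linear flow therefore has norm at most $C_\omega e^{-t/2}$ on $H^1$.

Duhamel's formula and a continuity argument now give $\epsilon_1>0$, independent of $n$, with the following property. If $\|v(0)\|<\epsilon_1$ and $\|\xi\|_{L^2(k,k+1;H^1)}\le2\epsilon_1$ for all $k<n$, then $\|v\|\le1$ on $[0,n]$.

**Step 3: conclusion.** Take $\epsilon\le\min\{\epsilon_0,\epsilon_1\}$. The events $\{\|\xi\|_{L^2(k,k+1;H^1)}\le2\epsilon_1\}$ are independent and have a common probability $c_1>0$. Since $e^{-i\omega k}=1$, every $u_0\in B(A,\epsilon_1)$ satisfies
$$\mathbb P_{u_0}(L_n\in\mathcal C)\ge c_1^n,\qquad\mathcal C=\{\sigma:\sigma(\bar B(A,1))=1\}.$$
The set $\mathcal C$ is closed, and $I_{Z_*}=\infty$ on $\mathcal C$ by Step 1. So the upper bound with $I_{Z_*}$ fails for these $u_0$. In particular, $I_{\mathcal A(u_0)}\ne I_{Z_*}=I_{\mathcal A(0)}$. ∎

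## References

- [CLXZ] Y. Chen, Z. Liu, S. Xiang, Z. Zhang, *Local large deviations for randomly forced nonlinear wave equations with localized damping*, arXiv:2409.11717.
- [CX] Y. Chen, S. Xiang, *Donsker–Varadhan large deviation principle for locally damped and randomly forced NLS equations*, arXiv:2510.24119.
- [CXZ] Y. Chen, S. Xiang, Z. Zhang, *Exponential mixing for nonlinear Schrödinger equations perturbed by bounded degenerate noise*, arXiv:2604.05911.
- [CXZZ] Y. Chen, S. Xiang, Z. Zhang, J.-C. Zhao, *Exponential mixing for the randomly forced NLS equation*, arXiv:2506.10318.
- [Da1] L. Daures, *Large deviations for possibly reducible Markov chains on discrete state spaces*, arXiv:2507.11166.
- [Da2] L. Daures, *Large deviations for non-irreducible Markov chains on Euclidean spaces*, arXiv:2604.21663.
- [Di] I. H. Dinwoodie, *Identifying a large deviation rate function*, Ann. Probab. 21 (1993).
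- [DV] M. D. Donsker, S. R. S. Varadhan, *Asymptotic evaluation of certain Markov process expectations for large time, III and IV*, Comm. Pure Appl. Math. 29 (1976) and 36 (1983).
- [DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
- [JNPS1] V. Jakšić, V. Nersesyan, C.-A. Pillet, A. Shirikyan, *Large deviations from a stationary measure for a class of dissipative PDEs with random kicks*, Comm. Pure Appl. Math. 68 (2015).
- [JNPS2] V. Jakšić, V. Nersesyan, C.-A. Pillet, A. Shirikyan, *Large deviations and mixing for dissipative PDEs with unbounded random kicks*, Nonlinearity 31 (2018).
- [JW] Y. Jiang, L. Wu, *Large deviations for empirical measures of not necessarily irreducible countable Markov chains with arbitrary initial measures*, Acta Math. Sin. (Engl. Ser.) 21 (2005).
- [Ka] O. Kallenberg, *Random Measures, Theory and Applications*, Springer, 2017.
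- [KNS] S. Kuksin, V. Nersesyan, A. Shirikyan, *Exponential mixing for a class of dissipative PDEs with bounded degenerate noise*, Geom. Funct. Anal. 30 (2020).
- [KS] S. Kuksin, A. Shirikyan, *Mathematics of Two-Dimensional Turbulence*, Cambridge University Press, 2012.
- [LWXZZ] Z. Liu, D. Wei, S. Xiang, Z. Zhang, J.-C. Zhao, *Exponential mixing for random nonlinear wave equations: weak dissipation and localized control*, arXiv:2407.15058.
- [Sh] A. Shirikyan, *Control and mixing for 2D Navier–Stokes equations with space-time localised noise*, Ann. Sci. Éc. Norm. Supér. 48 (2015).
- [Zh] M. Zhao, *Level-3 large deviations for the white-forced 2D Navier–Stokes system in a bounded domain*, arXiv:2506.14119.
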